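# Sharp concentration and Lyapunov regularity for nonautonomous linear equations driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dx=A(t)x\,dt+C(t)x\,dB$, where $B$ is a fractional Brownian motion with Hurst index $H>1/2$. With no stationarity or nondegeneracy assumption on the coefficients, we show that the logarithms of the singular values of the flow fluctuate by at most order $t^H$. This order is optimal. The Lyapunov spectrum is nonrandom, and Lyapunov regularity is decided by a deterministic criterion. For almost periodic coefficients we replace "almost every equation in the hull" by "every equation in the hull" in the Millionshchikov theorem of Cong, Duc and Hong. It suffices that $C(t_0)$ be nonderogatory at one instant. For constant $C$, this condition is also necessary for regularity under every almost periodic drift.

## 1. Introduction

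Let $B$ be a scalar fractional Brownian motion (fBm) with $H\in(1/2,1)$. Consider the Young equation in $\mathbb R^d$
$$dx(t)=A(t)x(t)\,dt+C(t)x(t)\,dB(t).\tag{1}$$
We make the standing assumptions of [CDH]: $A$ and $C$ are continuous, and for some $q\ge2$ with $1/q+H>1$,
$$\sup_t\|A(t)\|+\sup_t\|C(t)\|+\sup_t\,[C]_{q\text{-var},[t,t+1]}\le M<\infty.\tag{2}$$

Let $\Phi(t,s)$ be the solution operator from time $s$ to time $t$, and let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. The Lyapunov exponents are
$$\lambda_k=\min_{\dim V=d-k+1}\ \max_{v\in V}\lambda(v),\qquad \lambda(v)=\limsup_{t\to\infty}\frac1t\log|\Phi(t,0)v|.$$
The equation is *regular* if $\sum_k\lambda_k=\liminf_{t\to\infty}\frac1t\log|\det\Phi(t,0)|$.

### Previous results

The best results I know for (1) in this generality are those of Cong, Duc and Hong [CDH], who also allow other noises with stationary increments.

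* The $\lambda_k$ obey explicit bounds and have all moments (their Theorems 3.3 and 4.3).
* The $\lambda_k$ are nonrandom in special cases, such as autonomous and regular triangular systems. The general case is posed as an open question.
* Under uniform continuity assumptions, *almost every* equation in the hull of $(A,C)$ is almost surely regular (their Theorem 4.6). They stress that this does not imply regularity of the given equation (Remark 4.7(iii)).

For Itô equations, nonrandomness and almost-everywhere regularity are due to Cong [C1, C2]. Without noise, "almost every" cannot be replaced by "every": Millionshchikov [M] constructed an irregular planar ODE with almost periodic coefficients.

More is known for products of *independent* matrices under nondegeneracy assumptions. Gorodetski and Kleptsyn [GK] prove $\log\|T_n\|-\mathbb E\log\|T_n\|=o(n)$, with large deviation bounds, for nonstationary products $T_n$. They assume that no projective probability measure and no finite union of proper subspaces has a deterministic image, and they show that the second assumption cannot be dropped in their setting. Finer limit theorems hold in $SL_2$ [GKM] and under a contraction hypothesis [Ha]. For random products of quasiperiodic cocycles, Cai, Duarte and Klein [CDK] obtain convergence to the top exponent at every phase, assuming quasi-irreducibility and $\lambda_1>\lambda_2$.

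These results do not apply to (1), whose noise has long memory and may be arbitrarily degenerate.

### New results

We write $\|\cdot\|_r$ for the $L^r(\mathbb P)$ norm.

**Theorem 1 (concentration).** Assume (2) and let $r\ge2$. There is $c=c(r,d,H,q,M)$ with the following property. Let $0\le s<t$, and let $U,V\in M_d(\mathbb C)$ be deterministic matrices such that $U\Phi(t,s)V$ is not almost surely zero. Then $F=\log\|U\Phi(t,s)V\|$ belongs to $L^r$, and
$$\|F-\mathbb EF\|_r\le c\,(1+t-s)^H.$$

This covers the norm of the flow, each solution and each matrix entry, with one constant. The exponent is optimal, since $d=1$, $A=0$, $C=U=V=1$ gives $F=B(t)-B(s)$.

**Theorem 2 (spectrum and regularity).** Assume (2) and put $m_k(t)=\mathbb E\log\sigma_k(\Phi(t,0))$.

1. Each $\lambda_k$ is almost surely constant.
2. For every $\varepsilon>0$, almost surely $\log\sigma_k(\Phi(t,0))=m_k(t)+O(t^{H+\varepsilon})$.
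3. If all the limits $\lim_{t\to\infty}m_k(t)/t$ exist, then (1) is almost surely regular, and these limits are its exponents. Otherwise (1) is almost surely irregular.

Part 1 answers the question of [CDH] for fBm and needs only a zero–one law. Parts 2 and 3 rest on Theorem 1.

Now let $A,C$ be Bohr almost periodic on $\mathbb R$. The *hull* $\mathbb H$ is the uniform closure of the translates of $(A,C)$. Let $X$ solve $\dot X=AX$, $X(0)=I$.

**Theorem 3 (every equation in the hull is regular).** Let $A,C$ be almost periodic and satisfy (2). Suppose that the matrices $X(t)^{-1}C(t)X(t)$, $t\in\mathbb R$, have only finitely many common invariant subspaces in $\mathbb C^d$.

Then for **every** $b\in\mathbb H$, including $(A,C)$ itself, the equation with coefficients $b$ is almost surely regular. Its exponents $\lambda_k$ do not depend on $b$, and $m_k^b(t)/t\to\lambda_k$ uniformly in $b$.

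A matrix is *nonderogatory* if each of its complex eigenspaces is one-dimensional. Matrices with distinct eigenvalues are examples.

**Corollary 4.** Consider almost periodic coefficients satisfying (2).

1. If $C(t_0)$ is nonderogatory for one $t_0$, then (1) is almost surely regular for every $A$.
2. A constant $C$ makes (1) almost surely regular for every $A$ if and only if $C$ is nonderogatory.
3. For $d=2$, equation (1) fails to be almost surely regular exactly when every $C(t)$ is scalar and $\dot x=A(t)x$ is irregular.

**Remark.** Nonrandomness fails for the full class of noises in [CDH], even for regular systems. Take $Z(t)=\sin(t+\vartheta)-\sin\vartheta$ with $\vartheta$ uniform on $[0,2\pi]$. This process has stationary ergodic increments and bounded derivative. The equation $dx=(\cos t)\,x\,dZ$ is regular, with exponent $\frac12\cos\vartheta$.

### Method

The function $\log\|U\Phi V\|$ can be singular, so Gaussian concentration does not apply directly. We prove an order-preserving identity of Cayley–Hamilton type. It bounds a high Malliavin derivative of $U\Phi V$ by the lower ones, uniformly in $U,V,A,C$. This controls the logarithm on a unit time interval. A decomposition of fBm then handles long intervals.

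## 2. Preliminaries

In Sections 2–5, constants $c$ depend only on $d,H,q,M$ and the moment exponent $r\ge2$. We write $|\cdot|$ for Hilbert and Hilbert–Schmidt norms.

Fix $p\in(1/H,2)$ with $1/p+1/q>1$. Let $\Omega$ be the closure, in the $1/p$-Hölder norm, of the smooth paths on $[0,1]$ vanishing at $0$. We identify a longer path $\omega$ with its *blocks*
$$\omega_j=\omega(j-1+\cdot)-\omega(j-1)\in\Omega.$$

The letter $w$ denotes a function of the form $w(\rho)=\exp\big(c(1+\|\rho\|_\Omega^p)\big)$, where $c$ may increase from line to line. Since $p<2$, Fernique's theorem shows that $w$ has all moments under any centered Gaussian measure on $\Omega$.

By [CDH, Propositions 2.2 and 2.4], the flow driven by $\omega$ satisfies
$$\|\Phi_\omega(t,s)^{\pm1}\|\le w(\omega_j),\qquad s,t\in[j-1,j].\tag{3}$$
By the product rule, $\wedge^k\Phi$ solves an equation of the form (1) whose coefficients are fixed linear functions of $A$ and $C$. Our estimates therefore also apply to $\wedge^k\Phi$.

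### Gaussian facts

We use the following standard facts about a centered Gaussian measure on a separable Banach space; see [B, Chapters 2, 3, 5] and [P]. Here $D$ is the Malliavin derivative and $\mathbb D^{k,r}$ are the Sobolev spaces.

* **(G1)** Let a Hilbert-valued $F\in L^r$ be $C^1$ along every line in a Cameron–Martin direction. If its directional derivatives are given by a Hilbert–Schmidt map $DF$ with $|DF|\in L^r$, then $F\in\mathbb D^{1,r}$.
* **(G2)** For scalar $F\in\mathbb D^{1,r}$, we have $\|F-\mathbb EF\|_r\le c_r\big\||DF|\big\|_r$.
* **(G3)** For Hilbert-valued $u\in\mathbb D^{2,2}$ and $v\in\mathbb D^{1,2}$, the operator $\mathcal L=D^*D$ satisfies
$$\mathbb E\langle Dv,Du\rangle=\mathbb E\langle v,\mathcal Lu\rangle,\qquad \mathbb E|\mathcal Lu|^2=\mathbb E|Du|^2+\mathbb E|D^2u|^2.$$

We also use the Cameron–Martin formula, and the fact that the support of the measure is the closure of its Cameron–Martin space.

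The following elementary observation will be used twice.

* **(L)** If $Z_m\downarrow Z$, $\|Z_m-\mathbb EZ_m\|_r\le c$ and $\mathbb P(Z>-\infty)>0$, then $Z\in L^r$ and $\|Z-\mathbb EZ\|_r\le c$.

Indeed, Chebyshev's inequality prevents $\mathbb EZ_m\to-\infty$. Monotone convergence and Fatou's lemma then give the claim.

### A decomposition of fBm

Take $B$ two-sided. For compactly supported $g\in L^2(\mathbb R)$, the variance of $\int g\,dB$ is
$$|g|_{\mathfrak H}^2=H(2H-1)\iint g(s)g(t)|t-s|^{2H-2}\,ds\,dt=c_H\int|\hat g(\xi)|^2|\xi|^{1-2H}\,d\xi.$$

**Lemma 5.** Put $g_j=g1_{[j-1,j]}$. Then:

* (a) $|g_j|_{\mathfrak H}\le c|g_j|_{L^2}$, and $|1_Ig|_{\mathfrak H}\le c|g|_{\mathfrak H}$ for every interval $I$.
* (b) $|\int g_j\phi|\le c\,|g_j|_{\mathfrak H}\|\phi\|_{C^1[j-1,j]}$ for every $C^1$ function $\phi$.
* (c) $\sum_j|g_j|_{\mathfrak H}^2\le c|g|_{\mathfrak H}^2$.
* (d) $|g|_{\mathfrak H}^2\le cn^{2H-1}\sum_j|g_j|_{\mathfrak H}^2$ if $g$ is supported in $[0,n]$.

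*Proof.* (a) The first bound holds because $|t|^{2H-2}$ is locally integrable. On the Fourier side, multiplication by the indicator of a half-line is a combination of the identity and the Hilbert transform conjugated by a unimodular function. The Hilbert transform is bounded on $L^2(|\xi|^\alpha d\xi)$ for $|\alpha|<1$, since this is an $A_2$ weight [HMW]. Take $\alpha=1-2H$.

(b) Fix $\chi\in C_c^\infty$ equal to $1$ on $[-1,1]$. For $t\in[j-1,j]$, Parseval's identity, Cauchy–Schwarz and (a) give
$$\Big|\int_{j-1}^tg\Big|=\Big|\int 1_{[j-1,t]}\,g_j\,\chi(\cdot-j)\Big|\le c|g_j|_{\mathfrak H}.$$
Now integrate by parts.

(c) By (a), $|g_j|_{\mathfrak H}\le c|g\chi(\cdot-x)|_{\mathfrak H}$ for $x\in[j-1,j]$. Square, integrate in $x$, sum over $j$, and apply Plancherel's theorem in $x$:
$$\sum_j|g_j|_{\mathfrak H}^2\le c\int|\hat g(\zeta)|^2\int|\hat\chi(\xi-\zeta)|^2|\xi|^{1-2H}\,d\xi\,d\zeta.$$
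The inner integral is at most $c|\zeta|^{1-2H}$. On $|\xi|\ge|\zeta|/2$ this follows from $\hat\chi\in L^2$. On $|\xi|<|\zeta|/2$ it follows from $|\hat\chi(\xi-\zeta)|^2\le c/|\zeta|$.

(d) We have
$$|\langle g_i,g_j\rangle_{\mathfrak H}|\le c(1+|i-j|)^{2H-2}|g_i|_{\mathfrak H}|g_j|_{\mathfrak H}.$$
For $|i-j|\le1$ this is Cauchy–Schwarz. Otherwise apply (b) in each variable to the smooth kernel $|t-s|^{2H-2}$. Summing over $i,j\le n$ gives (d). ∎

The Cameron–Martin norm of a path $h$, for a centered Gaussian process $Z$, is
$$\sup\Big\{\int g\,dh:\ g\text{ a step function},\ \operatorname{Var}\int g\,dZ\le1\Big\}.\tag{4}$$
Let $\mathcal H$ be the Cameron–Martin space of $B|_{[0,1]}$. By (a), each $h\in\mathcal H$ is absolutely continuous with $\dot h\in L^2$. By (b), $\mathcal H$ contains all smooth paths vanishing at $0$. Hence $B|_{[0,1]}$ has full support in $\Omega$.

By (c), we can fix $\kappa\in(0,1]$ such that the quadratic form $|g|_{\mathfrak H}^2-\kappa^2\sum_j|g_j|_{\mathfrak H}^2$ is nonnegative. It is therefore $\operatorname{Var}\int g\,dR$ for a centered Gaussian process $R$ with $R(0)=0$. We may thus write
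$$B=R+Y,\tag{5}$$
where $Y$ is independent of $R$ and its blocks $Y_j$ are independent copies of $\kappa B|_{[0,1]}$.

The quadratic form is invariant under integer shifts, so the sequence of blocks $(R_j)$ is stationary. Since $\mathbb E|R(t)-R(s)|^2\le|t-s|^{2H}$, Kolmogorov's criterion gives $R_j\in\Omega$.

## 3. An order-preserving Cayley–Hamilton identity

For matrices $X_1,\dots,X_k$ and $S\subset[k]=\{1,\dots,k\}$, let $X_S$ be the product of the $X_i$, $i\in S$, in decreasing order of the indices. Put $X_\emptyset=I$.

**Lemma 6.** There is $\ell=\ell(d)\ge2$ such that for each $k\ge\ell$ there are scalar multilinear forms $\phi_S$ with
$$X_k\cdots X_1=\sum_{S\subsetneq[k]}\phi_S\big((X_i)_{i\notin S}\big)\,X_S\qquad\text{for all }X_i\in M_d(\mathbb R).\tag{6}$$

The proof is the leading-term argument from the theory of Noetherianity up to symmetry, due to Cohen, Aschenbrenner–Hillar and Hillar–Sullivant; see [D].

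*Proof.* Left multiplication by $X_{k+1}$ turns (6) for $k$ into (6) for $k+1$. It therefore suffices to find one $k$.

Let $\mathcal I=[d]^2$. The multilinear maps $M_d^k\to M_d$ have the basis
$$e_{a,\alpha}=(X_1)_{\alpha_1}\cdots(X_k)_{\alpha_k}E_a,\qquad a\in\mathcal I,\ \alpha\in\mathcal I^k,$$
where the $E_a$ are matrix units. Order this basis lexicographically.

Let $\mathcal U_k$ be the space of all possible right sides of (6), and let $\mathcal W_k=\mathcal U_k+\mathbb RX_{[k]}$. An *insertion* sends a $k$-linear map $Q$ to
$$(X_i)_\beta\,Q(X_1,\dots,X_{i-1},X_{i+1},\dots,X_{k+1}).$$
It maps $\mathcal W_k$ into $\mathcal U_{k+1}$. On basis elements it inserts the letter $\beta$ at position $i$ of the word $\alpha$. This preserves the order, so insertions take leading terms to leading terms.

Suppose $\mathcal U_k\ne\mathcal W_k$ for every $k$. The number of basis elements occurring as leading terms in a subspace equals its dimension. Hence some $Q_k\in\mathcal W_k$ has a leading term $e_{a_k,\alpha^{(k)}}$ that is not the leading term of any element of $\mathcal U_k$.

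Pass to a subsequence on which $a_k$ is constant. Higman's lemma [Hi] says that in any infinite sequence of words over a finite alphabet, some word is a subsequence of a later one. So there are $j<k$ with $a_j=a_k$ and $\alpha^{(j)}$ a subsequence of $\alpha^{(k)}$. Suitable insertions then turn $Q_j$ into an element of $\mathcal U_k$ with leading term $e_{a_k,\alpha^{(k)}}$. This is a contradiction. ∎

## 4. The estimate on one block

**Proposition 7.** For $\rho\in\Omega$, $\eta>0$ and $U,V\in M_d(\mathbb C)$, put
$$\varphi=\tfrac12\log\big(\eta^2+|U\Phi_{\rho+Y_1}(1,0)V|^2\big).$$
Then $\|\varphi-\mathbb E\varphi\|_r\le w(\rho)$, where $w$ does not depend on $\eta,U,V$.

*Proof.* Write $Y_1=\kappa y$, with $y$ an fBm on $[0,1]$, and differentiate with respect to $y$. Put $\omega=\rho+\kappa y$ and
$$f=\big(\eta,\ U\Phi_\omega(1,0)V\big),\qquad \Gamma(t)=\kappa\,\Phi_\omega(t,0)^{-1}C(t)\Phi_\omega(t,0).$$
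We regard $f$ as taking values in a real Hilbert space $\mathcal E$. Then $\varphi=\log|f|$.

**Step 1: the derivatives.** For $h\in\mathcal H$, the product rule gives $\Phi_{\omega+\kappa h}(t,0)=\Phi_\omega(t,0)\Psi(t)$, where $\dot\Psi=\Gamma\Psi\dot h$ and $\Psi(0)=I$. Expand $\Psi$ in its Picard series. This shows that the $k$th derivative of $f$ in Cameron–Martin directions has the symmetric kernel
$$f_k(t_1,\dots,t_k)=\big(0,\ U\Phi_\omega(1,0)\,\Gamma(t_{(k)})\cdots\Gamma(t_{(1)})\,V\big),$$
where $t_{(1)}<\dots<t_{(k)}$ are the ordered times.

These kernels are smooth along Cameron–Martin lines, and their suprema have all moments by (3). By Lemma 5(a) and (G1), $f$ lies in every $\mathbb D^{k,r}$, and $D^kf=f_k\in\mathfrak H^{\otimes k}\otimes\mathcal E$ for $k\ge1$. Here $\mathfrak H$ is the completion of $L^2[0,1]$ in $|\cdot|_{\mathfrak H}$. Define $f_0$ by the same formula, so that $|f_0|\le|f|$.

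**Step 2: high derivatives are bounded by low ones.** Let $k\in\{\ell,\ell+1\}$. Apply (6) with $X_i=\Gamma(t_{(i)})$. Every subproduct is again ordered in time, so
$$f_k(t)=\sum_{S\subsetneq[k]}\psi_S(t)\,f_{|S|}(t_S),\qquad |\psi_S(t)|\le c(1+\|\Gamma\|_\infty)^k,$$
where $t_S=(t_i)_{i\in S}$ and the $\psi_S$ are scalar.

Fix the variables $t_{S^c}$. They cut $[0,1]$ into at most $k+1$ intervals. The coefficient $\psi_S$ depends on $t_S$ only through the ranks of the fixed variables among all $k$ times. These ranks are determined by the intervals in which the $t_i$, $i\in S$, lie. So $\psi_S(\cdot,t_{S^c})$ is constant on each of at most $(k+1)^k$ boxes.

By Lemma 5(a), applied in each tensor factor, multiplication by the indicator of a box is uniformly bounded on $\mathfrak H^{\otimes|S|}\otimes\mathcal E$. Therefore
$$|\psi_S(\cdot,t_{S^c})f_{|S|}|\le c(1+\|\Gamma\|_\infty)^k\,|f_{|S|}|.$$
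Take the $L^2$ norm in $t_{S^c}$, and use the bounded embedding $L^2[0,1]\to\mathfrak H$ in those variables. This gives
$$|D^kf|\le c(1+\|\Gamma\|_\infty)^k\sum_{j<k}|D^jf|,\qquad k=\ell,\ \ell+1.$$

Put $J=(f,Df,\dots,D^{\ell-1}f)$ and $N=|J|\ge\eta$. Together with (3), we have shown that
$$|DJ|+|D^2J|\le KN,\qquad K=w(\omega)\ge1.\tag{7}$$
Each moment of $K$ is bounded by some $w(\rho)$. Since $|D\log N|\le K$, (G2) gives
$$\|\log N-\mathbb E\log N\|_r\le w(\rho).\tag{8}$$

**Step 3: $|f|$ is rarely much smaller than $N$.** This comparison of a function with its derivatives is in the spirit of Kane's strong anticoncentration for polynomials [K].

Let $u=J/N=(u_0,\dots,u_{\ell-1})$. By (7) and the chain rule, $|Du|\le cK$ and $|D^2u|\le cK^2$. Also
$$u_{j+1}=Du_j+u_j\otimes D\log N,\qquad j\le\ell-2.\tag{9}$$

For $0<\varepsilon\le1$, let $\Xi(x)=x(\varepsilon^2+|x|^2)^{-1/2}$. Then $|\Xi|\le1$, and $\Xi'(x)\ge\varepsilon^2(\varepsilon^2+|x|^2)^{-3/2}I$ as a quadratic form. By (G3),
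$$\frac{1}{2^{3/2}\varepsilon}\,\mathbb E\big[1_{\{|u_j|\le\varepsilon\}}|Du_j|^2\big]\le\mathbb E\langle D\,\Xi(u_j),Du_j\rangle\le\mathbb E|\mathcal Lu_j|\le w(\rho).$$
With (9), this yields $\mathbb E[1_{\{|u_j|\le\varepsilon\}}|u_{j+1}|^2]\le w(\rho)\varepsilon$. Markov's inequality then gives
$$\mathbb P\big(|u_j|\le\varepsilon,\ |u_{j+1}|>\varepsilon^{1/3}\big)\le w(\rho)\,\varepsilon^{1/3}.\tag{10}$$

Put $\varepsilon_j=\varepsilon^{3^{-j}}$. Since $\sum_j|u_j|^2=1$, the inequalities $|u_j|\le\varepsilon_j$ cannot all hold when $\ell\varepsilon_{\ell-1}^2<1$. Consider the first one that fails and apply (10):
$$\mathbb P(|u_0|\le\varepsilon)\le w(\rho)\,\varepsilon^{3^{1-\ell}}.$$
After enlarging $w$, this holds for all $\varepsilon\le1$. As $|u_0|\le1$, it follows that $\|\log|u_0|\|_r\le w(\rho)$. Finally $\varphi=\log N+\log|u_0|$, so (8) completes the proof. ∎

## 5. Proof of Theorem 1

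Let $n=\lceil t-s\rceil$ and $\theta=(t-s)/n\le1$. By self-similarity and stationarity of increments, $\Phi(t,s)$ has the law of the flow over $[0,n]$ with coefficients $\theta A(s+\theta\,\cdot)$ and $\theta^HC(s+\theta\,\cdot)$. These satisfy (2). So we may assume $s=0$ and $t=n$.

For $\eta>0$ and $\omega,\rho\in\Omega^n$, put
$$F_\eta(\omega)=\tfrac12\log\big(\eta^2+|U\Phi_\omega(n,0)V|^2\big),\qquad \bar F_\eta(\rho)=\mathbb EF_\eta(\rho+Y).$$
Both have at most polynomial growth, by (3). Also put $\Sigma(\rho)=\big(\sum_{j=1}^nw(\rho_j)^2\big)^{1/2}$.

**Fluctuations due to $Y$.** Fix $\rho$, and let $\mathbb E_j$ denote integration over $Y_j$ alone. When the other blocks are fixed, their flows can be absorbed into $U$ and $V$. Proposition 7 therefore gives
$$\|\Delta_j\|_r\le w(\rho_j),\qquad \Delta_j:=F_\eta(\rho+Y)-\mathbb E_jF_\eta(\rho+Y).$$
The martingale differences of $F_\eta(\rho+Y)$ are $\mathbb E[\Delta_j\mid Y_1,\dots,Y_j]$. By the Burkholder and Minkowski inequalities,
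$$\|F_\eta(\rho+Y)-\bar F_\eta(\rho)\|_r\le c\,\Sigma(\rho).\tag{11}$$

**Fluctuations due to $R$.** Let $h$ lie in the unit ball of the Cameron–Martin space of $R|_{[0,n]}$. For step functions $g$ on $[0,n]$, Lemma 5(d) gives
$$\Big|\int g\,dh\Big|^2\le\operatorname{Var}\int g\,dR\le|g|_{\mathfrak H}^2\le cn^{2H-1}\sum_j|g_j|_{\mathfrak H}^2.$$
The $g_j$ can be chosen independently of each other. So by (4), each $h_j$ lies in $\mathcal H$, and $\sum_j|h_j|_{\mathcal H}^2\le cn^{2H-1}$.

By the Cameron–Martin formula for $Y$, the function $\tau\mapsto\bar F_\eta(\rho+\tau h)$ is smooth. Its derivative at $0$ is
$$\sum_j\mathbb E[F_\eta(\rho+Y)\,\xi_j]=\sum_j\mathbb E[\Delta_j\xi_j],$$
where $\xi_j$ is a centered Gaussian function of $Y_j$, linear in $h_j$, with variance $\kappa^{-2}|h_j|_{\mathcal H}^2$. By Cauchy–Schwarz, the gradient with respect to the law of $R$ satisfies
$$|D\bar F_\eta(\rho)|\le cn^{H-1/2}\,\Sigma(\rho).\tag{12}$$

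**Conclusion.** Stationarity of $(R_j)$ gives $\|\Sigma(R)\|_r\le c\sqrt n$. Combine (5), (11), (12), (G1) and (G2):
$$\|F_\eta(B)-\mathbb EF_\eta(B)\|_r\le c\sqrt n+cn^H\le cn^H.$$
Let $\eta\downarrow0$ and apply (L). Passing from the Hilbert–Schmidt norm to the operator norm changes the logarithm by a bounded amount. ∎

## 6. Proof of Theorem 2

**Part 1.** The time-reversed Mandelbrot–Van Ness representation [MV] is
$$B(t)-B(s)=c\int\big[(u-s)_+^{H-1/2}-(u-t)_+^{H-1/2}\big]\,dW(u),$$
with $W$ a Brownian motion. Thus the increments of $B$ after time $T$ are functions of the increments of $W$ after time $T$.

The $\lambda_k$ are measurable [CDH, Proposition 4.1]. They do not change when $\Phi(t,0)$ is replaced by $\Phi(t,T)$, because $\Phi(T,0)$ is invertible. Kolmogorov's zero–one law for the increments of $W$ shows that they are constant.

**Part 2.** We have $\log\|\wedge^k\Phi\|=\sum_{i\le k}\log\sigma_i(\Phi)$. Theorem 1 for the exterior powers therefore gives
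$$\|\log\sigma_k(\Phi(n,0))-m_k(n)\|_r\le cn^H.$$
Take $r>1/\varepsilon$. Borel–Cantelli proves the claim at integer times.

On $[j-1,j]$, the function $\log\sigma_k(\Phi(t,0))$ oscillates by at most $\log w(B_j)$, by (3). These variables are identically distributed and have all moments. They thus have bounded mean and are almost surely $O(j^\varepsilon)$. This proves the claim for real times.

**Part 3.** We use two classical deterministic facts.

* **(R1)** If $\frac1t\log\sigma_k(\Phi(t,0))$ has a finite limit for every $k$, and the flows over unit intervals and their inverses grow subexponentially, then the equation is regular. The limits are its exponents.
* **(R2)** If the equation is regular, with finite exponents, then $\frac1t\log\sigma_k(\Phi(t,0)|_E)$ converges for every subspace $E$ and every $k\le\dim E$.

Fact (R1) is the deterministic part of Oseledets' theorem [R, Proposition 1.3].

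For (R2), choose a basis $(v_i)$ with $\lambda(v_i)=\lambda_i$, part of which spans $E$. Such a basis is obtained by going up the Lyapunov flag and using vectors of $E$ first at each stage. Put $v_S=\bigwedge_{i\in S}v_i$. Hadamard's inequality gives
$$c\,|\det\Phi|\prod_{i\notin S}|\Phi v_i|^{-1}\le|(\wedge^{|S|}\Phi)v_S|\le\prod_{i\in S}|\Phi v_i|,$$
with $c>0$ depending on the basis. Regularity forces $\frac1t\log|(\wedge^{|S|}\Phi)v_S|\to\sum_{i\in S}\lambda_i$. Suitable $v_S$ form a basis of $\wedge^kE$, and (R2) follows.

Part 3 now follows from Part 2, (R1) and (R2). The growth and finiteness conditions hold by (3). ∎

## 7. Proof of Theorem 3

In this section constants may depend on $(A,C)$. Write $b=(A_b,C_b)\in\mathbb H$, and let $b\cdot t$ be its translate. The hull is compact, and translation is a minimal flow of isometries.

Every $b$ satisfies (2), by lower semicontinuity of the $q$-variation. Uniform convergence with bounded $q$-variation implies local convergence in $q'$-variation for $q'>q$. By continuity of Young integrals and equations [FV], the flow $\Phi^b_\omega(t,s)$ is therefore continuous in $(b,\omega)$.

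Fix $k$, and let $\pi=\wedge^k$ act on $E=\wedge^k\mathbb C^d$. By Theorem 2, it suffices to find a constant $\Lambda$ such that
$$\tfrac1t\,\mathbb E\log\|\pi\Phi^b(t,0)\|\to\Lambda\quad\text{uniformly in }b\in\mathbb H.\tag{13}$$
We put $\pi\Phi$ in an almost periodic block triangular form with irreducible diagonal blocks. We then show that the mean growth of each block is additive up to a bounded error.

### Step 1. The Lie algebra of the noise

Let $X_b$ solve $\dot X_b=A_bX_b$, $X_b(0)=I$, and put $\hat C_b(t)=X_b(t)^{-1}C_b(t)X_b(t)$. Let $\mathfrak g_b$ be the complex Lie algebra generated by all the $\hat C_b(t)$. Then
$$\mathfrak g_{b\cdot s}=X_b(s)\,\mathfrak g_b\,X_b(s)^{-1}.\tag{14}$$

The sets $\{b:\dim\mathfrak g_b\ge j\}$ are open and invariant. By minimality, the dimension is constant. A basis of $\mathfrak g_b$ made of iterated brackets then remains a basis for nearby $b$. So $b\mapsto\mathfrak g_b$ is continuous into a Grassmannian.

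For large $T_0$, the set of $b$ for which the $\hat C_b(t)$ with $|t|\le T_0$ generate $\mathfrak g_b$ is open and nonempty. All orbits visit this set with uniformly bounded gaps. Hence there is an integer $T$ such that
$$\{\hat C_b(t):t\in I\}\text{ generates }\mathfrak g_b\quad\text{for every }b\text{ and every interval }I\text{ of length }T.\tag{15}$$

Let $\mathfrak g=\mathfrak g_{(A,C)}$. Let $\mathcal N$ be its normalizer in $GL_d=GL_d(\mathbb C)$, and let $G$ be the identity component of $\mathcal N$. Since $\mathcal N$ is algebraic, $G$ has finite index in it.

By (14), continuity and minimality, the conjugacy classes of all the $\mathfrak g_b$ have the same closure. Orbits of an algebraic group action are open in their closures, so these classes coincide. The common class is locally closed, hence homeomorphic to $GL_d/\mathcal N$. Consequently
$$\mathbb M=\{(b,gG)\in\mathbb H\times GL_d/G:\ g\mathfrak gg^{-1}=\mathfrak g_b\}$$
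is a finite covering of $\mathbb H$, and so is a compact metrizable space. It carries the flow
$$(b,gG)\cdot t=(b\cdot t,\ X_b(t)gG).$$

This flow is equicontinuous, by Amerio's classical separation argument, which runs as follows. Distinct points of a fibre are at distance more than some fixed $\delta>0$. Let $\varepsilon<\delta$. By compactness there is $\varepsilon'>0$ such that two points whose base points are $\varepsilon'$-close never have distance in $[\varepsilon,\delta]$. Base distances are constant in time. So if two such points start at distance less than $\varepsilon$, they remain so for all time.

In particular, every continuous function on $\mathbb M$ is almost periodic along each orbit.

### Step 2. Irreducible diagonal blocks

Choose a composition series $0=W_0\subset\dots\subset W_m=E$ for $G$.

**Claim.** Each $W_i/W_{i-1}$ is irreducible under $\mathfrak g$.

The connected group $G$ permutes the finitely many $\mathfrak g$-invariant subspaces of $\mathbb C^d$, so it fixes each of them. Take a $\mathfrak g$-composition series of $\mathbb C^d$, and let $\bar V$ be the direct sum of its quotients. Let $\bar{\mathfrak g}\subset\bar{\mathfrak n}$ be the images of $\mathfrak g$ and $\operatorname{Lie}G$ in $\mathfrak{gl}(\bar V)$.

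A complex Lie algebra with a faithful semisimple representation is reductive [Bo, §6.4]. Thus the ideal $\bar{\mathfrak g}$ has a complementary ideal $\mathfrak c$ in $\bar{\mathfrak n}$, and $[\mathfrak c,\bar{\mathfrak g}]=0$. By Schur's lemma, $\mathfrak c$ acts by scalars on each summand of $\bar V$. Hence $\mathfrak c$ is central in $\bar{\mathfrak n}$.

The module $\wedge^k\bar V$ is the associated graded of a $G$-invariant filtration of $E$, so the two have the same composition factors. On each factor $\bar{\mathfrak n}$ acts irreducibly, and the central ideal $\mathfrak c$ acts by scalars. Therefore $\bar{\mathfrak g}$ acts irreducibly. This proves the claim.

For $z=(b,gG)\in\mathbb M$, put $W_i(z)=\pi(g)W_i$. These spaces depend continuously on $z$ and form a composition series for $\mathfrak g_b$. We have
$$\Phi^b_\omega(t,0)=X_b(t)\Psi_\omega(t),\qquad d\Psi_\omega=\hat C_b\Psi_\omega\,d\omega.$$
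Since $\pi\Psi_\omega$ preserves $\mathfrak g_b$-invariant subspaces, $\pi\Phi^b_\omega(t,s)$ maps $W_i(z\cdot s)$ onto $W_i(z\cdot t)$.

Let $P_i(z)$ be the orthogonal projection onto $W_i(z)\ominus W_{i-1}(z)$. The diagonal blocks
$$\Phi^{i,z}_\omega(t,s)=P_i(z\cdot t)\,\pi\Phi^b_\omega(t,s)\,P_i(z\cdot s)$$
form an invertible flow between the ranges of these projections. Put
$$a_i(z,t)=\mathbb E\log\|\Phi_B^{i,z}(t,0)\|.$$
By (3) and dominated convergence, $a_i$ is continuous in $z$ and $|a_i(z,t)|\le c(1+t)$. By stationarity of increments, $\mathbb E\log\|\Phi_B^{i,z}(t,s)\|=a_i(z\cdot s,t-s)$.

### Step 3. A uniform lower bound for matrix entries

Fix $i$ and put $L=T\dim E$. Let $\mathcal K$ be the compact set of triples $\zeta=(z,u,v)$, where $u$ and $v$ are unit vectors in the ranges of $P_i(z\cdot L)$ and $P_i(z)$ respectively. Define
$$f_\zeta(\omega)=\langle u,\Phi_\omega^{i,z}(L,0)v\rangle,\qquad\omega\in\Omega^L.$$

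*No $f_\zeta$ vanishes identically.* Work in the quotient $W_i(z)/W_{i-1}(z)$. Let $S_j$ be the complex span of the vectors $\pi\Psi_\omega(jT)v$ over all $\omega$. Continuing a path as a constant shows that $S_j\subset S_{j+1}$.

Continue it instead by $\tau h$, with $h$ smooth, and differentiate at $\tau=0$. Since $\dot h$ is arbitrary, each $\hat C_b(t)$ with $t\in[jT,(j+1)T]$ maps $S_j$ into $S_{j+1}$. If $S_{j+1}=S_j$, then (15) and irreducibility show that $S_j$ is the whole quotient. So $S_{\dim E}$ is the whole quotient, and $f_\zeta\not\equiv0$.

Now put
$$\bar F_{\zeta,\eta}(\rho)=\tfrac12\,\mathbb E\log\big(\eta^2+|f_\zeta(\rho+Y)|^2\big),\qquad\gamma(\rho)=\inf_{\zeta\in\mathcal K,\ \eta>0}\bar F_{\zeta,\eta}(\rho).$$

*The function $\gamma$ is finite.* Fix $\rho\in\Omega^L$. The sets
$$\{\zeta:\ \mathbb P(|f_\zeta(\rho+Y)|>\delta)>\delta\}$$
are open, by Fatou's lemma, and increase as $\delta\downarrow0$. They cover $\mathcal K$ because $Y$ has full support. By compactness, one $\delta>0$ works for all $\zeta$. Then (11) and Chebyshev's inequality give
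$$\gamma(\rho)\ge\log\delta-c\,\Sigma(\rho)\,\delta^{-1/2}>-\infty.$$

*The variable $\gamma(R|_{[0,L]})$ is integrable.* By continuity, the infimum may be taken over a countable set. All the $\bar F_{\zeta,\eta}$ obey the same gradient bound (12), and so do their finite minima. By (G2), these minima have uniformly bounded variance. Now apply (L).

Finally, monotone convergence gives
$$\mathbb E\log|f_\zeta(\rho+Y)|\ge\gamma(\rho)\qquad\text{for all }\zeta,\rho.\tag{16}$$

### Step 4. Almost additivity

We claim that for all $z\in\mathbb M$ and $s,t\ge0$,
$$|a_i(z,s+t)-a_i(z,s)-a_i(z\cdot s,t)|\le c.\tag{17}$$
Submultiplicativity gives the upper bound. For the lower bound we glue two long products across a noisy window, a device also used in [FGQ]. Write
$$\Phi_B^{i,z}(L+t,-s)=U\,\Phi_B^{i,z}(L,0)\,V,\qquad U=\Phi_B^{i,z}(L+t,L),\quad V=\Phi_B^{i,z}(0,-s).$$

In (5), condition on $R$ and on the blocks of $Y$ outside $[0,L]$. This fixes $U$ and $V$. Let $u$ be a top right singular vector of $U$, and let $v$ be a top left singular vector of $V$. Then
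$$\|U\Phi_B^{i,z}(L,0)V\|\ge\|U\|\,\|V\|\,|f_{(z,u,v)}(B)|.$$
Take logarithms, apply (16) conditionally, and take expectations:
$$a_i(z\cdot(-s),\,s+L+t)\ge a_i(z\cdot(-s),s)+a_i(z\cdot L,t)+\mathbb E\gamma(R|_{[0,L]}).$$
By (3), adding or removing an end interval of length at most $L$ changes $a_i$ by a bounded amount. This proves (17).

### Step 5. Convergence for each block

Let $1\le\tau\le t$. For $x\in[0,\tau)$, cut $[0,t]$ at the points $x+j\tau$ and apply (17) repeatedly. Averaging over $x$ gives
$$\Big|\frac{a_i(z,t)}t-\frac1t\int_0^t\frac{a_i(z\cdot x,\tau)}\tau\,dx\Big|\le c\Big(\frac1\tau+\frac\tau t\Big).$$

Let $\mathcal O$ be the orbit of the point $((A,C),G)\in\mathbb M$. By Step 1, the integrand is almost periodic. So as $t\to\infty$ its average converges to a constant, uniformly in $z\in\mathcal O$. Letting $\tau\to\infty$ afterwards, we obtain constants $\Lambda_i$ such that
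$$a_i(z,t)/t\to\Lambda_i\quad\text{uniformly in }z\in\mathcal O.\tag{18}$$

### Step 6. Assembling the blocks

Put $\Lambda=\max_i\Lambda_i$, and let $z=(b,gG)\in\mathcal O$. Since $\|\pi\Phi^b\|\ge\|\Phi^{i,z}\|$, (18) gives the lower bound in (13) for such $b$.

For the upper bound, write $\pi\Phi^b(n,0)=\Theta_n\cdots\Theta_1$ with $\Theta_j=\pi\Phi^b(j,j-1)$. Insert $I=\sum_iP_i(z\cdot j)$ at each time $j=0,\dots,n$. By triangularity, only index sequences that are nonincreasing in time contribute. There are at most $(n+2)^m$ of them.

Each resulting term is a product of at most $m$ diagonal blocks and at most $m$ single factors $\Theta_j$. The time lengths of the diagonal blocks add up to between $n-m$ and $n$. Hence
$$\log\|\pi\Phi^b(n,0)\|\le n\Lambda+c\log(n+2)+mQ_n+m\max_{j\le n}\log^+\|\Theta_j\|,$$
where
$$Q_n=\max_i\ \max_{0\le j\le j'\le n}\big(\log\|\Phi^{i,z}(j',j)\|-(j'-j)\Lambda\big)\ge0.$$

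By (18), the means of the $O(n^2)$ variables defining $Q_n$ are at most $o(n)$, uniformly in $z\in\mathcal O$. By Theorem 1, applied to $\pi\Phi^b$, their centered $L^r$ norms are at most $cn^H$. Therefore
$$\mathbb EQ_n\le o(n)+cn^{H+2/r},$$
which is $o(n)$ for $r>2/(1-H)$. By (3), $\mathbb E\max_{j\le n}\log^+\|\Theta_j\|\le cn^{1/r}$.

This proves (13) at integer times, uniformly over the translates of $(A,C)$. By (3) it holds for real times. By continuity in $b$ at each fixed time, it holds uniformly on $\mathbb H$. ∎

## 8. Proof of Corollary 4

**Part 1.** A nonderogatory matrix has finitely many invariant subspaces, one for each monic divisor of its minimal polynomial. The matrix $X(t_0)^{-1}C(t_0)X(t_0)$ is nonderogatory, so Theorem 3 applies.

**Part 2.** Sufficiency is Part 1. For necessity, suppose $C$ has two independent eigenvectors with the same eigenvalue $\mu$.

If $\mu$ is real, take them real and let $E\cong\mathbb R^2$ be their span. Otherwise let $E\cong\mathbb C^2$ be the real span of their real and imaginary parts. In both cases $C$ acts on $E$ as multiplication by $\mu$.

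Let $\dot x=A_0(t)x$ be Millionshchikov's irregular almost periodic planar system [M], with fundamental matrix $X_0$. Let $A(t)$ act as $A_0(t)$ on $E$ and as $0$ on a fixed complement. Then
$$\Phi(t,0)|_E=e^{\mu B(t)}X_0(t),$$
and $B(t)=o(t)$ almost surely. If (1) were regular for such a path, (R2) would show that $\frac1t\log\sigma_k(X_0(t))$ converges for $k=1,2$. By (R1), the planar system would then be regular, a contradiction.

**Part 3.** A $2\times2$ matrix is either scalar or nonderogatory. By Part 1, only the case $C(t)=\beta(t)I$ remains. Then
$$\Phi(t,0)=\exp\Big(\int_0^t\beta\,dB\Big)X(t).$$
The integral has mean zero, so it is almost surely $o(t)$ by Theorem 2 with $d=1$. Thus (1) is almost surely regular exactly when $\dot x=A(t)x$ is regular. ∎
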